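\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\X}{{\cal X}_o}
\newcommand{\e}{\epsilon}
\newcommand{\R}{{\bar R}}
\newcommand{\V}{\tilde{V}}
\def\P{{\bf P}}
\numberwithin{equation}{section}
\begin{document}

\title{Asymptotic risks of Viterbi segmentation\\ for arbitrary emission distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kuljus and Lember proved that the risks of the Viterbi alignment of a hidden Markov model converge, provided that a cluster assumption holds and every state dominates all others on some set of observations. We show that the second assumption is almost never needed. For arbitrary emission distributions, the cluster assumption alone gives convergence for all transition matrices outside finitely many algebraic hypersurfaces. A three-state example shows that exceptional matrices exist. There are none if the emission densities satisfy a simple non-degeneracy condition, which characterizes the existence of barriers for all positive transition matrices. Finally, the optimal hybrid risk converges for every irreducible model, which confirms a conjecture of Kuljus and Lember.
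\end{abstract}

\noindent{\bf Keywords:} hidden Markov model, Viterbi alignment, segmentation, hybrid risk, max-plus algebra.

\section{Introduction}
This paper asks for which hidden Markov models the quality of the Viterbi segmentation has a limit. We first fix the model and the risks, and then compare our results with the known ones.

\subsection{Notation}
Throughout, $Y=\{Y_t\}_{t\in\mathbb Z}$ is a stationary Markov chain on $S=\{1,\ldots,|S|\}$, $|S|\ge2$, with irreducible transition matrix $P=(p_{ij})$ and stationary distribution $\pi$. Given $Y$, the observations $X=\{X_t\}_{t\in\mathbb Z}$ are independent elements of a measurable space ${\cal X}$, and $X_t$ has the \emph{emission distribution} $P_{Y_t}$. The pair $\omega=(X,Y)$ is a \emph{hidden Markov model} (HMM). It is ergodic under the shift $\theta$.

We take densities $f_s$ of $P_s$ with respect to $\mu:=\sum_sP_s$, so that $f(x):=(f_s(x))_{s\in S}$ is a probability vector. The choice of reference measure affects neither the alignments nor their risks. We write $x_m^n=(x_m,\ldots,x_n)$ and $x^n=x_1^n$. Likelihoods are denoted by $p(x^n)$ and $p(x^n,s^n)$, and posterior probabilities by
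$$p(s^n|X^n)=\P(Y^n=s^n|X^n),\qquad p_t(s|\,\cdot\,)=\P(Y_t=s|\,\cdot\,).$$
A \emph{cycle} is a closed path of positive transitions with no repeated state, considered up to rotation.

\subsection{Segmentation and risks}
Let $l:S\times S\to[0,\infty)$ be a loss function. As in \cite{KL,LK14}, an estimate $s^n\in S^n$ of $Y^n$ is assessed by the risks
\begin{gather*}
R_1(s^n|X^n)=\frac1n\sum_{t=1}^n\sum_{i\in S}l(i,s_t)p_t(i|X^n),\\
\R_1(s^n|X^n)=-\frac1n\sum_{t=1}^n\ln p_t(s_t|X^n),\qquad
\R_\infty(s^n|X^n)=-\frac1n\ln p(s^n|X^n),
\end{gather*}
and by the \emph{hybrid risk} $\R_C=\R_1+C\R_\infty$, $C\ge0$. The minimizers of $\R_1$ are the pointwise maximum a posteriori (PMAP) alignments. The \emph{Viterbi alignment} $\V^n=v(X^n)$ is the minimizer of $\R_\infty$; in case of ties we always take the lexicographically first one. For any risk $R$ we put $R(v,X^n)=R(\V^n|X^n)$ and $R(X^n)=\min_{s^n}R(s^n|X^n)$.

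\subsection{Organization of the paper and main results}
Kuljus and Lember \cite{KL} proved that $R_1(v,X^n)$, $\R_1(v,X^n)$ and $\R_\infty(X^n)$ converge to constants almost surely and in $L_1$. They use a cluster assumption {\bf A1} and a dominance assumption {\bf A2}, both recalled in Subsection \ref{sub:ass}. These produce \emph{barriers}, blocks of observations that force the Viterbi alignment through a given state \cite{CR,LK10}. Lember and Sova \cite{LS1,LS2} extended the theory of barriers to pairwise Markov models. Their theorem for HMMs keeps both assumptions, and their general theorem postulates blocks on which one state dominates. For two states, {\bf A2} was removed in \cite{K2}. With more states it is a real restriction. It fails whenever there are fewer observable symbols than states, and for three Gaussian states it can fail on an open set of transition matrices.

Our main results, Theorems \ref{main1} and \ref{main2}, give the convergence of $R_1(v,X^n)$ and $\R_1(v,X^n)$, almost surely and in every $L_p$, $p<\infty$, in each of the following two situations.
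\begin{enumerate}
\item The emission distributions are \emph{arbitrary}, {\bf A1} holds, and $P$ avoids an explicit finite union of algebraic hypersurfaces (condition {\bf G}). Barriers need not exist in this case.
\item The matrix $P$ is \emph{arbitrary} subject to a weakened form {\bf B1} of {\bf A1}, and there is no positive prior under which the Bayes classifier of a single observation is almost surely tied (condition {\bf B2}). This covers every model treated in \cite{KL}, and every aperiodic model with distinct Gaussian or Poisson emissions.
\end{enumerate}
Condition {\bf B2} is the weakest condition on the emissions that yields barriers for all positive transition matrices (Theorem \ref{barrier}). The exceptional set in the first situation cannot be dropped: in Section \ref{sec:r1} we give a model with positive transitions and unique Viterbi alignments whose error rate oscillates with positive probability. An example in Section \ref{sec:logr1} shows that {\bf B1} cannot be dropped either.

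The third main result, Theorem \ref{main3}, needs only irreducibility. It gives the convergence of the minimum of any nonnegative combination of the three risks. For $\R_C(X^n)$ this was conjectured in \cite[Subsection 1.3]{KL}, and we know of no proof in the later work on hybrid risks \cite{LK14,KLh}. The PMAP risks were known to converge under {\bf A1} or conditions like {\bf B1} \cite{L11,KL,LS3}. We do not address the further conjecture of \cite{KL} that hybrid alignments can be constructed piecewise.

Section \ref{sec:pre} develops the method. In place of one regenerative Viterbi process we use the finite family of all double-sided optimal paths, and we show that under {\bf G} its members have the same statistics. The finiteness of this family is analogous to the bounds on the number of relatively maximal measures in \cite{PQS,AQ}. Barriers are closely related to the memory loss property of max-plus matrix products \cite{Mai}. Merlet \cite{Mer} proved that property to be generic when all matrix entries may vary. His result does not cover our setting, where only $P$ varies and barriers can be absent on an open set. Sections \ref{sec:r1}--\ref{sec:hyb} treat the risks in turn, and the two longest proofs are in the Appendix.

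\section{Preliminary results}\label{sec:pre}
\subsection{Assumptions}\label{sub:ass}
The \emph{weight} of a path $y=y_m^n$ on $[m,n]$ is
$$w(y)=\sum_{t=m+1}^nw_t(y_{t-1},y_t),\qquad w_t(i,j)=\ln\big(p_{ij}f_j(X_t)\big)\le0.$$
A path of finite weight is \emph{admissible}. Almost surely all finite pieces of $Y$ are admissible. The assumptions of \cite{KL}, in the form given in \cite{LS2}, are the following.
\begin{description}
\item[A1] There are $S_o\subset S$ and $\X\subset{\cal X}$ with $\mu(\X)>0$ such that $\{s:f_s(x)>0\}=S_o$ for all $x\in\X$, and some power $r$ of the matrix $(p_{ij})_{i,j\in S_o}$ is strictly positive.
\item[A2] With $p^*_j=\max_ip_{ij}$, for every $s\in S$ the set on which $p^*_sf_s>\max_{j\ne s}p_j^*f_j$ has positive $\mu$-measure.
\end{description}
Every positive $P$ satisfies {\bf A1}. By shrinking $\X$ we assume that the $f_s$, $s\in S_o$, are bounded away from zero on it. Our first replacement for these assumptions is
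\begin{description}
\item[G] {\bf A1} holds, and for some point $z$ in the support of the image of $\mu|_{\X}$ under $f$, exactly one cycle $c$ in $S_o$ maximizes
$$\rho(c):=\frac1{|c|}\sum_{(i,j)\in c}\ln(p_{ij}z_j).$$
\end{description}

\begin{proposition}\label{generic}
Fix any emission distributions and any irreducible pattern of zeros of $P$ for which {\bf A1} holds. Among the stochastic matrices with this pattern, those violating {\bf G} lie in the union of the zero sets of finitely many polynomials, none of which vanishes identically on these matrices. In particular, {\bf G} holds on an open dense set of full Lebesgue measure.
\end{proposition}
\begin{proof}
Fix one $z$; the support in {\bf G} does not depend on $P$. For cycles $c\ne c'$, the equality $\rho(c)=\rho(c')$ is the polynomial equation $(\prod_cp_{ij}z_j)^{|c'|}=(\prod_{c'}p_{ij}z_j)^{|c|}$. There is a transition $(i,j)$ in $c$ but not in $c'$ such that row $i$ of $P$ has at least two positive entries. Indeed, if the cycles meet, take a common state $i$ at which they part. If they are disjoint, take a state $i$ from which the chain can leave $c$. Let $p_{ij}\to0$, keeping the other positive entries away from zero. Then $\rho(c)\to-\infty$ while $\rho(c')$ is bounded, so the equation is not an identity.
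\end{proof}

Our second replacement consists of two conditions.
\begin{description}
\item[B1] There are a set ${\cal E}={\cal E}_1\times\cdots\times{\cal E}_b\subset{\cal X}^b$ with all $\mu({\cal E}_t)>0$, nonempty $S_-,S_+\subset S$ and $K<\infty$ with the following property. If $X_1^b\in{\cal E}$, then an admissible path on $[0,b]$ from $i$ to $j$ exists if and only if $(i,j)\in S_-\times S_+$, and all admissible paths on $[0,b]$ have weight at least $-K$.
\item[B2] For every $a\in(0,\infty)^S$, the set of $x$ for which $\max_sa_sf_s(x)$ is attained at only one state has positive $\mu$-measure.
\end{description}
A block of observations in ${\cal E}$ will be called a \emph{bridge}. Condition {\bf B1} is a form of Kaijser's subrectangularity \cite{Kai}, used also in \cite{LS1,LS3}. It follows from {\bf A1} by taking ${\cal E}=\X^{r+1}$. Condition {\bf B2} is a variant of tropical independence \cite{JP} for the functions $\ln f_s$. It follows from {\bf A2}: if $s$ maximizes $a_s/p_s^*$, then $p_s^*f_s>p_j^*f_j$ implies $a_sf_s>a_jf_j$.

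Distinct non-degenerate Gaussian distributions satisfy {\bf B2}, because ties occur on a null set. So do distinct Poisson distributions, because the largest mean wins for large $x$. In contrast, for the emissions $N(-1,1)$, $N(0,1)$, $N(1,1)$, assumption {\bf A2} fails as soon as $p_2^*\le e^{-1/2}\min(p_1^*,p_3^*)$.

\subsection{Infinite Viterbi alignments}
\subsubsection{Phases and types}
Here we assume only irreducibility. Let $W_{m,n}(i,j)$ be the largest weight of a path on $[m,n]$ from $i$ to $j$. An admissible path attaining it is \emph{optimal}, and the lexicographically first such path is a \emph{geodesic}. Pieces of geodesics are geodesics. Therefore
\begin{equation}\label{meet}
\text{two geodesics that agree at two times agree between them.}
\end{equation}
The alignment $\V^n$ is a geodesic on $[1,n]$. An infinite path is called a geodesic if all its finite pieces are geodesics, and a geodesic indexed by $\mathbb Z$ is called a \emph{phase}.

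Let $\Gamma_t^N$ be the set of states occupied at time $t$ by the geodesics on $[t-N,t+N]$. By compactness of $S^{\mathbb Z}$, these sets decrease to the set $\Gamma_t$ of states occupied by the phases. The same holds for transitions in place of states, which makes the objects below measurable.

\begin{lemma}\label{phases}
There is a constant $d\in\{1,\ldots,|S|\}$ such that almost surely there are exactly $d$ phases, and no two of them ever meet.
\end{lemma}
\begin{proof}
Any limit point of the geodesics on $[-n,n]$ from $Y_{-n}$ to $Y_n$ is a phase. Finitely many distinct phases are distinct on some finite interval, where they are determined by their endpoints. So there are at most $|S|^2$ phases. By (\ref{meet}), there are only finitely many $t$ such that some two phases agree at exactly one of the times $t,t+1$. A finite stationary random subset of $\mathbb Z$ is empty almost surely, so distinct phases never meet. Their number is shift-invariant, hence constant.
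\end{proof}

Given $\omega$, let $V$ be a uniformly chosen phase. The process $(X,Y,V)$ is stationary. For an invariant event $A$, the number of phases $\gamma$ with $(\omega,\gamma)\in A$ is an invariant function of $\omega$, so $\P(A)$ is a multiple of $1/d$. Thus $(X,Y,V)$ has at most $d$ ergodic components. We call them \emph{types}. Almost every $\omega$ has phases of every type.

The laws of the types are separated by finitely many events, each depending on finitely many coordinates. By Birkhoff's theorem, the type of a phase $\gamma$ can therefore be read from the restriction of $(\omega,\gamma)$ to any half-line. We call $\omega$ \emph{typical} if it belongs to a shift-invariant set of full measure on which these facts, and the countably many other almost sure statements used below, are valid.

\begin{lemma}\label{rays}
For typical $\omega$, every geodesic on a half-line agrees with some phase outside a finite interval. If typical $\omega$ and $\omega'$ agree on a half-line, then their phases can be matched bijectively so that matched phases agree far out on that half-line and have the same type.
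\end{lemma}
\begin{proof}
Choose $N$ with $\P(\Gamma_0^N=\Gamma_0)>0$. Then $\Gamma_t^N=\Gamma_t$ for infinitely many $t$ in both directions. A geodesic on a half-line thus meets some phase infinitely often, and (\ref{meet}) gives the first claim. Apply it to the phases of $\omega'$, which are geodesics for $\omega$ on the common half-line. The resulting map is injective, hence bijective, by Lemma \ref{phases}. It preserves types because types can be read from a half-line.
\end{proof}

The next theorem takes the place of the regenerative limit theorem of \cite{KL}.

\begin{theorem}\label{lln}
Suppose that there is only one type. Let $g(\omega,s)$ be bounded and measurable, and put $g_t(s)=g(\theta^t\omega,s)$. Then
$$\frac1n\sum_{t=1}^ng_t(\V_t^n)\to Eg_0(V_0)\quad\text{a.s.}$$
\end{theorem}
\begin{proof}
For a phase $\gamma$, let $T_n(\gamma)=\{t\in[1,n]:\V^n_t=\gamma_t\}$. By (\ref{meet}) and Lemma \ref{phases}, these $d$ sets are disjoint intervals. They cover every $t\in(N,n-N]$ with $\Gamma_t^N=\Gamma_t$. The upper limit of the proportion of uncovered times is thus at most $\P(\Gamma_0^N\ne\Gamma_0)$ for every $N$, and so it is zero. By Birkhoff's theorem, $\sum_{t=1}^mg_t(\gamma_t)=mEg_0(V_0)+o(m)$ for every phase. Hence the sum over $T_n(\gamma)$ is $|T_n(\gamma)|Eg_0(V_0)+o(n)$. Summing over $\gamma$ completes the proof.
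\end{proof}

\subsubsection{Uniqueness of the type}
The following two theorems are proved in the Appendix.

\begin{theorem}\label{onetype}
Under {\bf G} there is only one type.
\end{theorem}

\noindent{\bf Def.} A \emph{barrier} is a set ${\cal B}\subset{\cal X}^L$ with $\P(X^L\in{\cal B})>0$ for which there are $0<\tau<L$ and $s\in S$ such that, whenever $X^L\in{\cal B}$, every optimal path on $[0,L]$ is in state $s$ at time $\tau$.

\medskip
This corresponds to the strong barriers of \cite{LS1}. If a barrier exists, then all phases meet, so $d=1$. Moreover, the Viterbi alignment up to the forced time of an observed barrier does not change when $n$ grows. Thus the infinite Viterbi alignment exists almost surely.

\begin{theorem}\label{barrier}
For given emission distributions the following are equivalent:
\begin{description}
\item[a)] {\bf B2} holds;
\item[b)] a barrier exists for every irreducible $P$ satisfying {\bf B1};
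\item[c)] a barrier exists for every positive $P$ with identical rows.
\end{description}
\end{theorem}

\noindent{\bf Remark.} Theorem \ref{onetype} cannot be proved by constructing barriers. If $|S|=2$, $P_1=P_2$ and $p_{12},p_{21}>1/2$, then {\bf G} holds, but both alternating paths are phases.

\subsection{Smoothing probabilities}
Exponential forgetting is not available under irreducibility alone. The following weaker statement suffices.

\begin{lemma}\label{smooth}
For every continuous $\varphi:[0,1]\to\mathbb R$ and every $\eta>0$, almost surely
\begin{gather}
\frac1n\sum_{t=1}^n\max_s\big|\varphi(p_t(s|X^n))-\varphi(p_t(s|X))\big|\to0,\label{sm1}\\
\frac1n\sum_{t=1}^n\max_{s:\,p_t(s|X)>0}\big[(1+\eta)\ln p_t(s|X)-\ln p_t(s|X^n)\big]^+\to0.\label{sm2}
\end{gather}
\end{lemma}
\begin{proof}
In either sum, take the term with $t=0$, replace $X^n$ by $X_{-u}^{u'}$, and let $H_N$ be the supremum over $u,u'\ge N$. It is enough to show that $H_N\to0$ a.s. and $EH_0<\infty$. Indeed, Birkhoff's theorem then bounds the upper limit of the average by $EH_N$, which tends to zero.

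The martingales $F_u(s)=p_0(s|X_{-u}^0)$ and $G_{u'}(s)=p_0(s|X_1^{u'})$ have limits $F(s)$ and $G(s)$. By conditional independence given $Y_0$,
\begin{equation}\label{two}
p_0(s|X_{-u}^{u'})=\frac{F_u(s)G_{u'}(s)}{\pi_sZ_{u,u'}},\qquad Z_{u,u'}=\sum_i\frac{F_u(i)G_{u'}(i)}{\pi_i}\le\frac1{\pi_{\min}}.
\end{equation}
The limit $Z$ of $Z_{u,u'}$ is at least $F(Y_0)G(Y_0)$. The expectations of $-\ln F(Y_0)$ and $-\ln G(Y_0)$ are conditional entropies of $Y_0$, so $Z>0$ and $\ln Z$ is integrable. Thus (\ref{two}) converges as $u,u'\to\infty$, and taking $u=u'$ identifies the limit as $p_0(s|X)$. This gives $H_N\to0$ in both cases and proves (\ref{sm1}).

Fix $s$ and drop it from the notation. Stopping $F_u$ when it first falls below $\e$ gives $\P(F\ge\delta,\ \inf_uF_u<\e)\le\e/\delta$. Splitting according to $e^{-k-1}<F\le e^{-k}$, we obtain
$$\P\big(\inf_uF_u<e^{-x}F^{1+\eta}\big)\le\sum_{k\ge0}e^{k+1}e^{-x-(1+\eta)k}=\frac{e^{1-x}}{1-e^{-\eta}}.$$
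The same holds for $G$. Hence there is an integrable $\xi\ge0$ with $F_u\ge e^{-\xi}F^{1+\eta}$ and $G_{u'}\ge e^{-\xi}G^{1+\eta}$ for all $u,u',s$. By (\ref{two}),
$$p_0(s|X_{-u}^{u'})\ge\pi_{\min}e^{-2\xi}\big(\pi_sZ\,p_0(s|X)\big)^{1+\eta},$$
so $EH_0<\infty$ also in the case of (\ref{sm2}).
\end{proof}

\section{Convergence of $R_1$-risk}\label{sec:r1}
\begin{theorem}\label{main1}
Assume either {\bf G}, or {\bf B1} and {\bf B2}. Then
$$\lim_{n\to\infty}\frac1n\sum_{t=1}^nl(Y_t,\V_t^n)=\lim_{n\to\infty}R_1(v,X^n)=El(Y_0,V_0)$$
almost surely and in $L_p$ for every $p<\infty$.
\end{theorem}
\begin{proof}
By Theorem \ref{onetype} or Theorem \ref{barrier}, there is only one type. The first limit is Theorem \ref{lln} with $g_t(s)=l(Y_t,s)$. For the second, use (\ref{sm1}) and Theorem \ref{lln} with $g_t(s)=\sum_il(i,s)p_t(i|X)$. The limits agree because $V$ and $Y$ are independent given $X$. All the variables are bounded, so they also converge in $L_p$.
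\end{proof}

The next proposition shows that {\bf A1} alone is not enough, even in the absence of ties.

\begin{proposition}\label{counter}
Let ${\cal X}=\{0,1\}$, $l(i,j)=I_{\{i\ne j\}}$ and
$$P=\frac1{20}\begin{pmatrix}16&2&2\\1&16&3\\12&7&1\end{pmatrix},\qquad P_1(\{1\})=P_2(\{1\})=\frac1{10},\quad P_3(\{1\})=\frac6{10}.$$
Almost surely on the event $\{X_1=0\}$, the posterior probability has a unique maximizer for every $n\ge2$, and
$$\liminf_nR_1(v,X^n)=\frac{66}{121},\qquad\limsup_nR_1(v,X^n)=\frac{69}{121}.$$
\end{proposition}
\begin{proof}
We have $\pi=(55,52,14)/121$, and $f_3/f_1$ equals $4/9$ at $0$ and $6$ at $1$. Divide $p(X^n,s^n)$ by $\frac1{121}(\frac{16}{20})^{n-1}\prod_tf_1(X_t)$. On $\{X_1=0\}$, the first state contributes the factor $55$, $52$ or $56/9$. Staying in state 1 or 2 contributes $1$, and a direct switch between them at most $2/16$. A step from state 3 contributes at most $12/16$. Hence a completed excursion from $\{1,2\}$ to state 3 contributes at most $\frac{18}{16}\cdot\frac{12}{16}<1$. An unfinished excursion contributes less than $1$, unless it is the single last step $2\to3$ with $X_n=1$, which contributes $9/8$.

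Since $52<55<52\cdot\frac98$, the unique maximizer is $(1,\ldots,1)$ if $X_n=0$ and $(2,\ldots,2,3)$ if $X_n=1$. Both cases occur infinitely often. By (\ref{sm1}) and Birkhoff's theorem, the risk tends to $1-\pi_1$ along the first subsequence and to $1-\pi_2$ along the second.
\end{proof}

\noindent This model lies on the hypersurface $p_{11}=p_{22}$ of Proposition \ref{generic}.

\section{Convergence of $\R_1$-risk}\label{sec:logr1}
The terms of $\R_1$ are unbounded, so we need a stationary majorant. Under {\bf A1}, bounds of this kind were obtained in \cite{KL,KLa}. An exchange argument gives one under {\bf B1}.

\begin{lemma}\label{major}
Under {\bf B1} there is a random variable $D\ge0$ with all moments finite such that almost surely $-\ln p_t(\V_t^n|X^n)\le D\circ\theta^t$ for all $1\le t\le n$.
\end{lemma}
\begin{proof}
Let $u\le t-b$ be the largest and $u'\ge t+b$ the smallest time such that $X_{u+1}^{u+b}$ and $X_{u'-b+1}^{u'}$ are bridges. From every state, a bridge is emitted within a fixed number of steps with probability bounded away from zero. The probability that an interval contains no bridge therefore decays exponentially in its length, and $u'-u$ has all moments.

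Let $y\in S^n$ have positive likelihood, and suppose first that $1\le u$ and $u'\le n$. Exchange the pieces of $y$ and $\V^n$ on $[u+b,u'-b]$, and reconnect both paths inside the two bridges, as {\bf B1} permits. This gives a path $y'$ that agrees with $y$ outside $[u,u']$ and has $y'_t=\V^n_t$, together with a second path $y''$. If $u<1$, exchange the entire initial pieces instead of reconnecting on the left, and proceed similarly if $u'>n$. At most four bridge crossings have been altered, so
$$p(X^n,y')\,p(X^n,y'')\ge e^{-4K}p(X^n,y)\,p(X^n,\V^n).$$
Since $p(X^n,y'')\le p(X^n,\V^n)$, we get $p(X^n,y')\ge e^{-4K}p(X^n,y)$. The map $y\mapsto y'$ is at most $|S|^{u'-u+1}$-to-one. Summing over $y$ gives
$$-\ln p_t(\V^n_t|X^n)\le4K+(u'-u+1)\ln|S|=:D\circ\theta^t.\qedhere$$
\end{proof}

\begin{theorem}\label{main2}
Assume either {\bf G}, or {\bf B1} and {\bf B2}. Then
$$\R_1(v,X^n)\to-E\ln p_0(V_0|X)<\infty$$
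almost surely and in $L_p$ for every $p<\infty$.
\end{theorem}
\begin{proof}
In both cases {\bf B1} holds and there is only one type. Put $\varphi_M(x)=\min(M,-\ln x)$. By (\ref{sm1}) and Theorem \ref{lln},
$$\frac1n\sum_{t=1}^n\varphi_M\big(p_t(\V^n_t|X^n)\big)\to E\varphi_M\big(p_0(V_0|X)\big)\quad\text{a.s.}$$
By Lemma \ref{major}, this limit is at most $ED$, and the left side differs from $\R_1(v,X^n)$ by at most $\frac1n\sum_{t=1}^n(D\circ\theta^t-M)^+$, which tends to $E(D-M)^+$. Letting $M\to\infty$ proves almost sure convergence. By the same lemma the sequence is bounded in every $L_p$, so it converges in every $L_p$.
\end{proof}

\noindent{\bf Remark.} Condition {\bf B2} alone is not sufficient, even for aperiodic $Y$. Let $\zeta_t$ be i.i.d.\ with values $0,1,2$ and probabilities $0.4,0.3,0.3$. Put $\xi_t=I_{\{\zeta_t\ne0\}}$ and $Y_t=(\xi_{t-1},\zeta_t)$. We observe $\xi_{t-1}+\xi_t\bmod2$, together with a random state that is $1+\eta$ times as likely to equal $Y_t$ as to equal any other given state. Each $f_s$ is strictly the largest density somewhere, which gives {\bf B2} just as {\bf A2} does.

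The observations determine $\xi_0^n$ up to complementation. A path with the complementary bits has $(4/3)^{n/5+o(n)}$ times the prior probability of a path with the true bits. The total prior probability of all paths of the first kind, however, is $(2/3)^{n/5+o(n)}$ times that of the second kind. The additional observations change these ratios by at most a factor $(1+\eta)^n$. Suppose $1<(1+\eta)^5<4/3$. Then $\V^n$ eventually has the complementary bits, all $p_t(\V^n_t|X^n)$ are exponentially small in $n$, and $\R_1(v,X^n)\to\infty$ almost surely.

\section{Convergence of $\R_\infty$-risk and $\R_C$-risk}\label{sec:hyb}
We use Kingman's theorem \cite{Kin} in the following form. If $\Psi_n$ are integrable, $\Psi_{m+n}\ge\Psi_m+\Psi_n\circ\theta^m$ and $\sigma:=\sup_nE\Psi_n/n<\infty$, then $\Psi_n/n\to\sigma$ almost surely. Its use for HMM likelihoods goes back to Leroux \cite{Ler}. The additional difficulty here is that the costs $-\ln p_t(s|X^n)$ are unbounded and depend on $n$.

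\begin{theorem}\label{main3}
Consider any stationary HMM with irreducible $P$. Let $R=C_1R_1+C_2\R_1+C_3\R_\infty$, where $C_1,C_2,C_3\ge0$ and terms with zero coefficient are omitted. Then $R(X^n)$ converges to a finite constant almost surely and in $L_p$ for every $p<\infty$. In particular, this holds for $\R_\infty(X^n)=\R_\infty(v,X^n)$ and for every $\R_C(X^n)$.
\end{theorem}
\begin{proof}
Up to the term $C_3(\ln p(X^n)-\ln\pi_{s_1})$, the quantity $nR(s^n|X^n)$ equals
\begin{multline}\label{cost}
\sum_{t=1}^n\Big[C_1\sum_il(i,s_t)p_t(i|X^n)-C_2\ln p_t(s_t|X^n)-C_3\ln f_{s_t}(X_t)\Big]\\
-C_3\sum_{t=2}^n\ln p_{s_{t-1}s_t}.
\end{multline}
Note that $-E\ln f_{Y_0}(X_0)<\infty$, because $\mu$ is finite and $-x\ln x$ is bounded on $[0,1]$.

The Markov property gives $p(x^{m+n})\le p(x^m)p(x_{m+1}^{m+n})/\pi_{\min}$, and we have $p(X^n,Y^n)\le p(X^n)\le1$. Kingman's theorem therefore applies to $-\ln(p(X^n)/\pi_{\min})$, and $\frac1n\ln p(X^n)$ has a finite constant limit.

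Let $\Phi_n$ be the minimum of (\ref{cost}) over $s^n$. Let $\Psi_n$ be the same minimum with $p_t(\cdot|X)$ in place of $p_t(\cdot|X^n)$. Define $\Psi_n^M$ like $\Psi_n$, but with $-\ln p_t(s_t|X)$ truncated at $M$. All terms are nonnegative, so $\Psi_n$ and $\Psi_n^M$ are superadditive. Taking $s^n=Y^n$ shows that $E\Psi_n=O(n)$. Hence $\Psi_n/n\to\sigma$ and $\Psi_n^M/n\to\sigma_M$ almost surely, and by monotone convergence
$$\sup_M\sigma_M=\sup_n\sup_M\frac{E\Psi_n^M}n=\sup_n\frac{E\Psi_n}n=\sigma.$$
By (\ref{sm1}), $\Phi_n\ge\Psi_n^M-o(n)$ for every $M$. Evaluating (\ref{cost}) at a minimizer for $\Psi_n$ and using (\ref{sm1}) and (\ref{sm2}), we get $\Phi_n\le(1+\eta)\Psi_n+o(n)$ for every $\eta>0$. Thus $\Phi_n/n\to\sigma$ almost surely.

Finally, $0\le R(X^n)\le R(Y^n|X^n)$, and for $x\ge0$
$$\P\big(-\ln p_t(Y_t|X^n)>x\big)\le|S|e^{-x},\qquad\P\big(\R_\infty(Y^n|X^n)>\ln|S|+x\big)\le e^{-nx}.$$
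So $R(X^n)$ is bounded in every $L_p$, and converges in every $L_p$.
\end{proof}

\begin{corollary}
Let $\phi(C)=\lim_n\R_C(X^n)$. For all but countably many $C>0$, any minimizers $s^n$ of $\R_C(\cdot|X^n)$ satisfy
$$\R_\infty(s^n|X^n)\to\phi'(C),\qquad\R_1(s^n|X^n)\to\phi(C)-C\phi'(C)\quad\text{a.s.}$$
\end{corollary}
\begin{proof}
The function $\phi$ is concave, hence differentiable outside a countable set. For $0<\delta<C$,
$$\R_{C+\delta}(X^n)-\R_C(X^n)\le\delta\,\R_\infty(s^n|X^n)\le\R_C(X^n)-\R_{C-\delta}(X^n).$$
Divide by $\delta$, let $n\to\infty$, and then let $\delta\to0$ along a sequence.
\end{proof}

\appendix
\section{Proofs of Theorems \ref{onetype} and \ref{barrier}}
\subsection{Preliminaries for proving Theorem \ref{onetype}}
Assume {\bf A1}. We construct backward and forward Viterbi scores with infinite horizon. They are Busemann functions of the kind used in first-passage percolation and in max-plus potential theory \cite{AGW}.

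Let $\lambda_t=\frac1d\sum_\gamma w_t(\gamma_{t-1},\gamma_t)$, where the sum is over the phases. Put $\bar w_t=w_t-\lambda_t$, and define $\bar w(y)$ and $\bar W_{m,n}$ accordingly. Call $t$ \emph{marked} if $X_{t-r},\ldots,X_{t+r}\in\X$. There are infinitely many marked times in both directions.

Let $m$ and $n\ge m+2r$ be marked. An admissible path on $[m,n]$ is in $S_o$ at times $m+r$ and $n-r$. By changing its first and last $r$ steps we can give it any endpoints in $S_o$, losing at most a constant $K_0$ in weight. So all $W_{m,n}(i,j)$ with $i,j\in S_o$ are within $K_0$ of $\max W_{m,n}$. The sum $\sum_{t=m+1}^n\lambda_t$ is an average of such numbers. Hence
\begin{equation}\label{K0}
\bar W_{m,n}\le K_0\ \text{ on }S\times S,\qquad\bar W_{m,n}\ge-K_0\ \text{ on }S_o\times S_o.
\end{equation}

\noindent{\bf Backward scores.} Define
$$\beta_t(i)=\limsup_{n\to\infty,\ n\text{ marked}}\ \max_j\bar W_{t,n}(i,j).$$
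By (\ref{K0}), $\beta_t<\infty$ for all $t$, and $|\beta_t|\le K_0$ on $S_o$ for marked $t$. Upper limits commute with finite maxima, so
\begin{equation}\label{beta}
\beta_{t-1}(i)=\max_j\big[\bar w_t(i,j)+\beta_t(j)\big].
\end{equation}
In particular, $\beta$ is finite along the phases. A step from $i$ at time $t-1$ to $j$ at time $t$ is \emph{tight} if $\beta_{t-1}(i)$ is finite and $j$ attains the maximum in (\ref{beta}). It is \emph{greedy} if $j$ is the smallest such state. A path is tight (greedy) if all its steps are.

For every path, $\bar w(y_m^n)+\beta_n(y_n)\le\beta_m(y_m)$. When the right side is finite, equality holds exactly for tight paths. So a tight path is optimal, and every optimal path with the same endpoints is tight. It follows that greedy paths are geodesics.

\emph{All phases are tight.} Indeed, sum the inequalities $\beta_{t-1}(\gamma_{t-1})\ge\bar w_t(\gamma_{t-1},\gamma_t)+\beta_t(\gamma_t)$ over $\gamma$. The terms $\bar w_t$ cancel, so the stationary sequence $\sum_\gamma\beta_t(\gamma_t)$ is nonincreasing. It is therefore constant in $t$, and all the inequalities are equalities.

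Call a type greedy if almost surely its phases are greedy. By Birkhoff's theorem, a phase of any other type makes non-greedy steps at arbitrarily late times. Lemma \ref{rays} now gives:
\begin{equation}\label{merge}
\text{every greedy path on $[t,\infty)$ merges with a phase of a greedy type.}
\end{equation}

\noindent{\bf Forward scores.} Define
$$\alpha_t(i)=\lim_{m\to-\infty}\ \max_\gamma\big[\bar W_{m,t}(\gamma_m,i)-\beta_m(\gamma_m)\big].$$
Since phases are tight, the bracket is nondecreasing as $m\to-\infty$. At a marked $t$ it is at most $-\beta_t(i)\le K_0$ on $S_o$ and equals $-\infty$ elsewhere. Consequently $\alpha_t<\infty$ for all $t$, and
\begin{equation}\label{alpha}
\alpha_t(j)=\max_i\big[\alpha_{t-1}(i)+\bar w_t(i,j)\big],\qquad\alpha_t+\beta_t\le0\ \text{ with equality on }\Gamma_t.
\end{equation}
Although both scores are defined from all of $\omega$, they are essentially one-sided.

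\begin{lemma}\label{sided}
Let $\omega$ and $\omega'$ be typical, and let primes refer to $\omega'$.
\begin{description}
\item[a)] If they agree on $[1,\infty)$, then $\beta_0'$ equals $\beta_0$ up to an additive constant. They have the same tight paths and the same greedy paths on $[0,\infty)$.
\item[b)] If they agree on $(-\infty,0]$, then $\alpha_0'$ equals $\alpha_0$ up to an additive constant. If, in addition, a phase $\gamma$ of $\omega$ satisfies $\alpha'_0(\gamma_0)+\beta_0'(\gamma_0)=0$, then $\gamma$ is tight for $\omega'$ on $(-\infty,0]$.
\end{description}
\end{lemma}
\begin{proof}
a) By Lemma \ref{rays}, $\lambda_n=\lambda'_n$ for all large $n$. The large marked times also agree. So for each $t\ge0$ the vectors $\beta_t$ and $\beta_t'$ differ by a constant.

b) Choose $m_1<0$ such that matched phases agree on $(-\infty,m_1]$. Then $\lambda_t=\lambda_t'$ for $t\le m_1$. For a phase $\gamma$ of $\omega$, tightness shows that $\beta_m(\gamma_m)-\beta'_m(\gamma_m)$ does not depend on $m\le m_1$. The upper limit of $\beta_m(\gamma_m)$ as $m\to-\infty$ through marked times is a finite shift-invariant function of $(\omega,\gamma)$, so it depends only on the type. Matched phases have the same type, and therefore $\beta_m(\gamma_m)=\beta'_m(\gamma_m)$ for $m\le m_1$.

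Put $\Delta=\sum_{t\le0}(\lambda_t-\lambda_t')$. For $m\le m_1$ and every path $y$ on $[m,0]$ that starts in $\gamma_m$,
$$\bar w'(y)-\beta_m'(\gamma_m)=\bar w(y)-\beta_m(\gamma_m)+\Delta.$$
Hence $\alpha_0'=\alpha_0+\Delta$. For $y=\gamma_m^0$, the right side is $-\beta_0(\gamma_0)+\Delta=\alpha_0'(\gamma_0)$. If this equals $-\beta'_0(\gamma_0)$, then $y$ is tight for $\omega'$.
\end{proof}

\subsection{Proof of Theorem \ref{onetype}}
The idea is to insert a block of observations on which all phases must run around the best cycle. By varying the length of the block we connect the past of one phase with the future of another.

\medskip\noindent{\bf Step 1: rescaling.} Let $z$ and the best cycle $c$ be as in {\bf G}, and let $k=|c|$. We identify the states of $c$ with $\mathbb Z_k$, so that $i+m$ is the state $m$ steps after $i$ on $c$. This notation does not change the order used for breaking ties. There are $\kappa>0$ and $h\in\mathbb R^{S_o}$ such that on $S_o\times S_o$
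$$u(i,j):=\ln(p_{ij}z_j)-\rho(c)+h_i-h_j$$
vanishes on the transitions of $c$ and is at most $-\kappa$ elsewhere. This is a standard max-plus scaling \cite{BCOQ}. To obtain it, add $\kappa$ to the numbers $\ln(p_{ij}z_j)-\rho(c)$ for the transitions not in $c$, with $\kappa$ so small that all other cycles keep a negative sum. Then let $h_j$ be the largest sum along a path in $S_o$ from a fixed state to $j$.

Let $O_\e=\{x\in\X:|\ln f_j(x)-\ln z_j|<\e\text{ for all }j\in S_o\}$; this set has positive measure. Put $u_t(i,j)=w_t(i,j)-\rho(c)+h_i-h_j$. If $X_t\in O_\e$, then $u-\e\le u_t\le u+\e$. On $S_o$, define $\tilde\alpha_t=\alpha_t-h$ and $\tilde\beta_t=\beta_t+h$. If $X_{t-1},X_t\in\X$, then with $\ell_t=\rho(c)-\lambda_t$,
\begin{equation}\label{tilde}
\begin{split}
\tilde\alpha_t(j)&=\ell_t+\max_{i\in S_o}\big[\tilde\alpha_{t-1}(i)+u_t(i,j)\big],\\
\tilde\beta_{t-1}(i)&=\ell_t+\max_{j\in S_o}\big[u_t(i,j)+\tilde\beta_t(j)\big].
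\end{split}
\end{equation}
When $X_t\in\X$, the maxima of $\tilde\alpha_t$ and $\tilde\beta_t$ are finite. Let $I_t$ and $J_t$ be the respective sets of maximizers.

We claim that both $\{X_0\in\X,\ I_0\subset c\}$ and $\{X_0\in\X,\ J_0\subset c\}$ have positive probability. Consider the event $X_0,\ldots,X_N\in O_{\kappa/3}$, which has positive probability, and put $Q=\max\tilde\alpha_N-\max\tilde\alpha_0-\sum_{t=1}^N\ell_t$. If $I_t\not\subset c$ for all $t=1,\ldots,N$, then (\ref{tilde}) gives $Q\le-2N\kappa/3$. A path that goes from $I_0$ to $c$ in $r$ steps and then follows $c$ gives $Q\ge-N\kappa/3-O(1)$, with a nonrandom constant. For large $N$ these bounds are incompatible, and stationarity gives the claim for $I_0$. The same argument, run backwards from time $N$, applies to $J_0$.

\medskip\noindent{\bf Step 2: inserting a block.} Choose $I\subset c$ \emph{of the smallest possible size} with $\P(X_0\in\X,\ I_0=I)>0$. For typical $\omega$ and all $t$, we then have
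\begin{equation}\label{minimal}
X_t\in\X,\quad I_t\subset c\quad\Longrightarrow\quad|I_t|\ge|I|.
\end{equation}
Choose $\delta\in(0,\kappa)$ and $J\subset c$ such that the events
\begin{align*}
\Omega^-&=\{X_0\in\X,\ I_0=I,\ \tilde\alpha_0\le\max\tilde\alpha_0-\delta\text{ on }S_o\setminus I\},\\
\Omega^+&=\{X_0\in\X,\ J_0=J\}
\end{align*}
have positive probability. Let $\omega^-$ and $\omega^+$ be independent copies of $\omega$ conditioned on $\Omega^-$ and $\Omega^+$. Fix $\e>0$ with $2(r+k)\e<\delta$. For each $m\in\{r,\ldots,r+k-1\}$, define $\omega^{(m)}$ as follows:
\begin{itemize}
\item $\omega^{(m)}_t=\omega_t^-$ for $t\le0$, and $\omega^{(m)}_{m+t}=\omega^+_t$ for $t\ge1$;
\item the hidden states at times $0,\ldots,m$ follow a path of positive transitions in $S_o$ from $Y_0^-$ to $Y_0^+$, chosen as a function of $m$ and these two states;
\item the observations at times $1,\ldots,m$ are drawn independently from the normalized restriction of $\mu$ to $O_\e$.
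\end{itemize}
In the HMM, given $Y_0^m$, the process up to time $0$, the observations $X_1^m$ and the process after time $m$ are independent. The same is true of $\omega^{(m)}$, and each of its three conditional laws is absolutely continuous with respect to the corresponding law in the HMM. So the law of $\omega^{(m)}$ is absolutely continuous with respect to that of $\omega$. In particular, $\omega^\pm$ and all $\omega^{(m)}$ are almost surely typical.

Consider the scores of $\omega^{(m)}$. By Lemma \ref{sided}, $I_0=I$ with a gap of at least $\delta$, and $J_m=J$. For a path $y_0^m$ in $S_o$, put
$$U(y)=\tilde\alpha_0(y_0)-\max\tilde\alpha_0+\sum_{t=1}^mu_t(y_{t-1},y_t).$$
Call the paths $(i,i+1,\ldots,i+m)$ with $i\in I$ \emph{tracks}. A track has $U\ge-m\e$, while any other path has $U\le-\delta+m\e<-m\e$. Hence $I_m\subset I+m$, and (\ref{minimal}) gives $I_m=I+m$. Thus the maximizers of $U$ are exactly \emph{all} the tracks.

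Call $m$ \emph{aligned} if $(I+m)\cap J\ne\emptyset$. Aligned values exist, since $m$ runs through all residues modulo $k$. For aligned $m$, the maximizers of $U(y)+\tilde\beta_m(y_m)$ are exactly the tracks that end in $J$. This function differs by a constant from $\alpha_0(y_0)+\bar w(y)+\beta_m(y_m)$. By (\ref{alpha}), the latter has maximum $0$, and every phase attains it. For aligned $m$ we conclude:
\begin{description}
\item[(i)] every phase of $\omega^{(m)}$ follows on $[0,m]$ a track that ends in $J$;
\item[(ii)] if $i\in I$ and $i+m\in J$, then $\alpha_0(i)+\beta_0(i)=0$ for $\omega^{(m)}$.
\end{description}

\noindent{\bf Step 3: connecting two types.} Let $A$ be a greedy type, which exists by (\ref{merge}), and let $B$ be any type. Fix a phase of $\omega^-$ of type $A$, and let $\gamma^{(m)}$ be the phase of $\omega^{(m)}$ matched with it in the past. These paths have type $A$. They agree far in the past, so their restrictions to $(-\infty,0]$ can be compared lexicographically. Let $m_0$ be an aligned value for which this restriction is smallest among all aligned values.

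By (i), $i:=\gamma^{(m_0)}_0\in I$. Take a phase $\chi$ of $\omega^{(m_0)}$ of type $B$. Again by (i), $j:=\chi_{m_0}\in J$. Choose $m$ with $i+m=j$; this $m$ is aligned. By (ii) and Lemma \ref{sided} b), $\gamma^{(m_0)}$ is tight for $\omega^{(m)}$ on $(-\infty,0]$. Since $\gamma^{(m)}$ is greedy, it is lexicographically no larger than $\gamma^{(m_0)}$ on this half-line. By the choice of $m_0$, they are equal there. So $\gamma_0^{(m)}=i$, and (i) gives $\gamma^{(m)}_m=j$.

Now shift the part of $\chi$ on $[m_0,\infty)$ so that it starts at time $m$. By Lemma \ref{sided} a) it is a tight path for $\omega^{(m)}$, and by Lemma \ref{rays} it merges with a phase of type $B$. It starts on $\gamma^{(m)}$. This has two consequences.

First, if $B$ is greedy, then the shifted path is greedy and so coincides with $\gamma^{(m)}$. Hence $A=B$, and \emph{there is only one greedy type}.

Second, for any $B$, absolute continuity shows that the following event has positive probability under the law of type $A$: some tight path starts on the phase at time $0$ and reaches a phase of type $B$. Write $\gamma\to\gamma'$ if there are tight paths from the phase $\gamma$ to the phase $\gamma'$ that start at arbitrarily late times. By Birkhoff's theorem and the finiteness of the set of phases, almost surely
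\begin{equation}\label{reach}
\text{each $\gamma$ of type $A$ satisfies $\gamma\to\gamma'$ for some $\gamma'$ of type $B$.}
\end{equation}

\noindent{\bf Step 4: every type is greedy.} The relation $\to$ is reflexive and transitive, because phases are tight. Call $\gamma$ \emph{closed} if $\gamma\to\gamma'$ always implies $\gamma'\to\gamma$. Since there are finitely many phases, a closed phase exists, and every phase reachable from it is closed. By (\ref{merge}), it reaches a phase of type $A$, and then by (\ref{reach}) it reaches phases of all types. Being closed is a shift-invariant property, so it depends only on the type. Thus all phases are closed.

Suppose that $\gamma$ has a non-greedy type. At arbitrarily late times, the greedy path started on $\gamma$ leaves it immediately through a smaller state. By (\ref{merge}), infinitely many of these paths merge with the same phase $\gamma'$. Then $\gamma\to\gamma'$, and hence $\gamma'\to\gamma$. We obtain a tight path that leaves $\gamma$ through a smaller state and later returns to $\gamma$. It is optimal and lexicographically smaller than the corresponding piece of $\gamma$. This contradicts the fact that $\gamma$ is a geodesic. So every type is greedy, and by Step 3 there is only one type. \qed

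\subsection{Proof of Theorem \ref{barrier}}
Positive matrices satisfy {\bf B1}, so b) implies c). Suppose that {\bf B2} fails for a vector $a$, normalized to have sum one, and take $p_{ij}=a_j$. At each interior time $t$, an optimal path may then use any maximizer of $a_sf_s(X_t)$. Almost surely there are at least two of them, so no barrier exists. Thus c) implies a). It remains to deduce b) from a).

\medskip\noindent{\bf Step 1: choosing the weights.} Let ${\cal K}$ be the support of the image of $\mu$ under $f$. It is a compact set of probability vectors. Put $a_s^0=1/\max_{z\in{\cal K}}z_s\ge1$. Let ${\cal A}$ be the set of vectors $a$ with $0<a_s\le a_s^0$ for all $s$ such that
\begin{description}
\item[(I)] for every $j\in S$ there is $z\in{\cal K}$ with $a_jz_j=\max_ia_iz_i$;
\item[(II)] $\prod_{(i,j)\in c}p_{ij}/a_j\le1$ for every cycle $c$.
\end{description}
We have $a^0\in{\cal A}$. Every state lies on a cycle, so (II) and $a\le a^0$ keep all coordinates away from zero. Both conditions are closed, and hence ${\cal A}$ is compact. Let $a\in{\cal A}$ minimize $\sum_sa_s$.

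By {\bf B2}, there are $s\in S$, $z^{(0)}\in{\cal K}$ and $\kappa>0$ such that $a_jz^{(0)}_j<e^{-\kappa}a_sz^{(0)}_s$ for all $j\ne s$. A small decrease of $a_s$ therefore preserves (I). By minimality, it must violate (II). So some cycle $(c_0,\ldots,c_{k-1})$ with $c_0=s$ gives equality in (II). For $\e>0$, put
\begin{align*}
{\cal O}_0&=\{x:a_jf_j(x)<e^{-\kappa}a_sf_s(x)\text{ for all }j\ne s\},\\
{\cal O}_i&=\{x:a_jf_j(x)<e^{\e}a_{c_i}f_{c_i}(x)\text{ for all }j\ne c_i\},\qquad0<i<k.
\end{align*}
By the choice of $z^{(0)}$ and by (I), these are preimages under $f$ of open sets that meet ${\cal K}$. They therefore have positive measure.

\medskip\noindent{\bf Step 2: building the barrier.} We repeat a favourable block many times, as in \cite{LK10,Mer}. The central part of the barrier is given by $X_t\in{\cal O}_{t\bmod k}$ for $0<t\le2Nk$. On $[0,2Nk]$ we use the reference path $y^*_t=c_{t\bmod k}$.

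Extend $y^*$ to the left by a fixed path of positive transitions from $S_+$ to $s$, and to the right by one from $s$ to $S_-$. For the steps of these two links, require $f_{y_t^*}(X_t)\ge\e_0$, where $\e_0>0$ is so small that the corresponding sets have positive measure. Finally, attach a bridge at each end. The resulting product set has positive probability, since $y^*$ extends to an admissible path across all of it.

Let the observations belong to this set, and let $y$ be an optimal path across the whole block. By {\bf B1}, some admissible path with the same endpoints follows $y^*$ between the bridges. Its weight outside the central part is at least $-K_1$, where $K_1$ depends on neither $N$ nor $\e$. All weights are nonpositive, so
\begin{equation}\label{lower}
w(y|_{[0,2Nk]})-w(y^*|_{[0,2Nk]})\ge-K_1.
\end{equation}
Let $0\le m<n\le2Nk$ be multiples of $k$, and let $\nu_{m,n}$ be the number of multiples $t$ of $k$ in $(m,n]$ with $y_t\ne s$. Write $w_t(i,j)=\ln(p_{ij}/a_j)+\ln(a_jf_j(X_t))$. Along $y^*$, the first terms sum to zero over each period. Hence
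\begin{equation}\label{upper}
w(y|_{[m,n]})-w(y^*|_{[m,n]})\le\sum_{t=m+1}^n\ln\frac{p_{y_{t-1}y_t}}{a_{y_t}}+2Nk\e-\kappa\nu_{m,n}.
\end{equation}
Removing cycles and using (II), we see that the sum in (\ref{upper}) is at most a constant $K_2\ge0$ depending only on $P$ and $a$. It is at most $0$ if $y_m=y_n$.

Choose $N>(K_1+K_2)/\kappa+2$, and then $\e$ with $2Nk\e<\kappa$. By (\ref{lower}) and (\ref{upper}), $\nu_{0,2Nk}<N-1$. So there are multiples $m<Nk<n$ of $k$ in the central part with $y_m=y_n=s$. If $y_{Nk}\ne s$, the right side of (\ref{upper}) is negative for these $m$ and $n$, which contradicts the optimality of $y$. Every optimal path across the block is therefore in state $s$ at time $Nk$, and the set is a barrier. \qed

\end{document}
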